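\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb F}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\Gm{\mathbb G_m}
\def\fg{\mathfrak g}\def\eps{\varepsilon}\def\l{\lambda}\def\ol{\overline}
\def\G{\Gamma}\def\Om{\Omega}
\def\cL{\mathcal L}\def\cH{\mathcal H}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cC{\mathcal C}\def\cN{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left[\begin{matrix}#3\\ #4\end{matrix}\;;\;#5\right]}

\begin{document}
\title{Whipple's $_7F_6$ formula as an isomorphism of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

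\begin{abstract}
Li, Long and Tu gave a Galois-theoretic interpretation of Whipple's
transformation from $_7F_6(1)$ to $_4F_3(1)$. It concerns a self-dual family
with two parameters, and holds up to semisimplification over a field which may
be larger than the cyclotomic field of the data. We prove the Galois version
for all six parameters, assuming only primitivity, over the cyclotomic field of
the data and without semisimplification. The twist is an explicit product of
Gauss sums. Along the way we obtain Whipple's formula over finite fields, with
the very-well-poised factor replaced by an average over the two quadratic
algebras. For the self-dual family we determine exactly where the earlier
decomposition holds, and show that both $2$-dimensional pieces are always
potentially modular.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hypergeometric data}\label{ss:data}
Many identities between hypergeometric series have counterparts for character
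sums and for Galois representations. See \cite{Greene} by Greene, \cite{Katz}
by Katz and \cite{Win3X} by Fuselier, Long, Ramakrishna, Swisher and Tu. We
begin with the dictionary, in the normalization of \cite{LLT} by Li, Long and Tu.

A \emph{hypergeometric datum} $HD=\{\alpha,\beta;\l\}$ consists of ordered
lists $\alpha=\{a_1,\dots,a_n\}$, $\beta=\{b_1,\dots,b_n\}$ of rational numbers
and a nonzero argument $\l$. It is \emph{primitive} if no $a_i-b_j$ is an
integer. Let $M$ be the least common denominator of the parameters and $G(M)$
the absolute Galois group of $\Q(\zeta_M)$. Fix a prime $\ell$ and embeddings
of $\ol\Q$ into $\ol\Q_\ell$ and $\C$. For a prime $\wp\nmid 2M\ell$ of
$\Q(\zeta_M)$ with residue field $\F_q$, and for $r\in\frac1M\Z$, let $\omega^r$
be the $(Mr)$th power of the $M$th power residue symbol on $\F_q^\times$.%
\footnote{Using the inverse of the residue symbol changes none of our statements.}
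Let $\cL_r$ be the Kummer sheaf with trace function $\omega^r$. All
multiplicative characters vanish at $0$. To $HD$ one attaches
\begin{itemize}
\item[(1)] the series $\sum_k\l^k\prod_i(a_i)_k/(b_i)_k$;
\item[(2)] the character sum
$\sum_{x_1\cdots x_n=\l}\prod_i\omega^{a_i}(x_i)\,\omega^{b_i-a_i}(1-x_i)$,
with $x_i\in\F_q^\times$;
\item[(3)] the sheaf $\cH(\alpha,\beta)=R^{n-1}m_!\cL$, where
$m:(\Gm\smallsetminus\{1\})^n\to\Gm$ is the product map and
$\cL=\bigotimes_i\cL_{a_i}(x_i)\otimes\cL_{b_i-a_i}(1-x_i)$.
\end{itemize}

\begin{theorem}[Katz {\cite[Theorem 8.4.2]{Katz}, \cite{Katz09}}]\label{thm:Katz}
Let $\alpha,\beta$ be primitive. Over $\Z[\zeta_M]$ with finitely many primes
inverted, the following hold.
\begin{itemize}
\item[i)] $R^im_!\cL=0$ for $i\ne n-1$.
\item[ii)] On $\Gm\smallsetminus\{1\}$ the sheaf $\cH(\alpha,\beta)$ is lisse
of rank $n$, geometrically irreducible, and pure of weight $n-1$.
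\item[iii)] The local monodromy at $1$ is a tame pseudo-reflection, unipotent
exactly when $\sum(b_i-a_i)\in\Z$. The stalk at $1$ is its space of invariants
and has dimension $n-1$.
\end{itemize}
\end{theorem}

The stalk at $\l$ is a representation $\rho_{HD}$ of $G(M)$. Its trace at the
geometric Frobenius $\Frob_\wp$ is $(-1)^{n-1}$ times the sum in (2). For
$b_1=1$ this is the trace in \cite[Theorem 1]{LLT}, as one sees by eliminating
$x_1$. Statements about traces and weights of Galois representations are always
meant for almost all $\wp$. We specify characters of $G(M)$ by their values at
$\Frob_\wp$. In particular
$$\epsilon_\ell=q,\qquad \varphi_r=\omega^r(-1)=(-1)^{(q-1)r}.$$

Let $\l=1$. If $\sum(b_i-a_i)\notin\Z$, then $\rho_{HD}$ is pure of weight
$n-1$ and we put $\rho^{prim}_{HD}=\rho_{HD}$. Otherwise there is an exact
sequence
\begin{equation}\label{eq:prim}
0\to\xi_{HD}\to\rho_{HD}\to\rho_{HD}^{prim}\to0,\qquad
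\xi_{HD}=\frac{(-1)^n}{q}\prod_{i=1}^n\fg(\omega^{b_i-a_i}),
\end{equation}
where $\fg$ is the Gauss sum and $\rho_{HD}^{prim}$ is pure of weight $n-1$
(Lemma \ref{lem:weights}). For us $\rho_{HD}$ is the cohomology group itself,
so $\rho_{HD}^{prim}$ is a quotient. After semisimplification it becomes a
summand, as in \cite{LLT}.

\subsection{The purpose of this paper}\label{ss:purpose}
Whipple's transformation \cite[Theorem 3.4.4]{AAR} states that
\begin{multline*}
\pFq76{a,\ 1+\frac a2,\ c,\ d,\ e,\ f,\ g}
{\frac a2,\ 1+a-c,\ 1+a-d,\ 1+a-e,\ 1+a-f,\ 1+a-g}{1}\\
=\frac{\G(1+a-e)\G(1+a-f)\G(1+a-g)\G(1+a-e-f-g)}
{\G(1+a)\G(1+a-e-f)\G(1+a-e-g)\G(1+a-f-g)}\\
\times\pFq43{1+a-c-d,\ e,\ f,\ g}{e+f+g-a,\ 1+a-c,\ 1+a-d}{1}
\end{multline*}
when one of $e,f,g$ is a negative integer. The entries $1+\frac a2$ and
$\frac a2$ give the same character and are dropped. The two sides then have the data
\begin{align*}
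HD_1&=\big\{\{a,c,d,e,f,g\},\{1,1+a-c,1+a-d,1+a-e,1+a-f,1+a-g\};1\big\},\\
HD_2&=\big\{\{1+a-c-d,e,f,g\},\{1,e+f+g-a,1+a-c,1+a-d\};1\big\}.
\end{align*}
Write $HD_i(c,f)$ for the specialization $a=e=\frac12$, $d=1-c$, $g=1-f$, and
$N(c,f)$ for the least common denominator of $\frac{1+2f-2c}4$ and
$\frac{3-2f-2c}4$. The main theorem of Li, Long and Tu \cite[Theorem 2]{LLT}
says that, for primitive data,
\begin{equation}\label{eq:LLT}
\rho_{HD_1(c,f)}^{ss}\cong\big(\epsilon_\ell\otimes\rho_{HD_2(c,f)}^{ss}\big)\oplus\sigma_{sym}
\quad\text{on }G(N(c,f)),
\end{equation}
with $\sigma_{sym}$ of dimension $2$. Their proof uses Clausen's formula, which
is available only for special parameters. For general parameters, McCarthy
\cite{McCarthy} treated well-poised sums of length at most five. In his
concluding remarks he points out that the disappearance of the pair
$1+\frac a2,\frac a2$ obstructs a finite field version of the formula above.

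Our first aim is to treat all six parameters, with no semisimplification and no
extension of the base field. Put $(a_1,\dots,a_6)=(a,c,d,e,f,g)$ and
$$A_i=\omega^{a_i},\qquad\Om=\omega^{-a},\qquad A_{ij}=A_iA_j\Om,\qquad
s=1+2a-c-d-e-f-g.$$
Then $HD_1$ is primitive exactly when all $A_{ij}$, including the $A_{ii}$, are
nontrivial. In that case $HD_2$ is primitive exactly when $s\notin\Z$.

The map $x_i\mapsto1/x_i$ induces an involution $\iota$ of $\rho_{HD_1}$ (see
\S\ref{ss:wp}). Let $\rho^\pm$ be its eigenspaces. To describe their traces,
let $E_+=\F_q\times\F_q$ and $E_-=\F_{q^2}$, and let $E^1$ denote the elements
of norm one in $E$. Put $v(x)=x+x^{-1}-2$. For any characters
$\Om,A_1,\dots,A_n$ of $\F_q^\times$, define
\begin{equation}\label{eq:S}
S_E=\sum_{\substack{x_i\in E^1\smallsetminus\{1\}\\ \prod(-x_i)=1}}
\ol\Om\Big(\prod_{i=1}^n(1-x_i)\Big)\prod_{i=1}^n\ol A_i(v(x_i)),\qquad
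S^\pm(A_1,\dots,A_n)=\frac{S_{E_+}\pm S_{E_-}}2 .
\end{equation}
The arguments of all the characters lie in $\F_q^\times$.

\begin{theorem}\label{thm:main}
Let $a,c,d,e,f,g\in\Q$ be such that $HD_1$ is primitive. As a representation of
$G(M)$,
$$\rho_{HD_1}=\rho^+\oplus\rho^-,\qquad\dim\rho^+=2,\qquad\dim\rho^-=3,\qquad
\Tr\rho^\pm(\Frob_\wp)=-S^\pm(A_1,\dots,A_6).$$
\begin{itemize}
\item[i)] If $s\notin\Z$, then $\rho^+\cong\kappa\otimes\rho_{HD_2}^{prim}$, where
$$\kappa=\omega^{a+e}(-1)\,q\,
\frac{\fg(A_{12})\fg(A_{13})\fg(A_{25})\fg(A_{36})\fg(A_{45})\fg(A_{46})}
{\prod_{i=1}^6\fg(A_{ii})}.$$
\item[ii)] If $s\in\Z$, there is an exact sequence
$0\to\xi_{HD_1}\to\rho^+\to\kappa_0\to0$, where
$$\kappa_0=-\omega^a(-1)\,q^{-2}\,\frac{\prod_{i<j}\fg(A_{ij})}{\prod_{i=1}^6\fg(A_{ii})}.$$
\item[iii)] If $s\in\frac12+\Z$, there is an exact sequence
$0\to\xi_{HD_1}\to\rho^-\to\sigma\to0$ with $\sigma$ of dimension $2$ and pure
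of weight $5$. For all other $s$, the representation $\rho^-$ is pure of weight $5$.
\end{itemize}
\end{theorem}

In the self-dual family the twist reduces to $\epsilon_\ell$, and we obtain the
following sharp form of \eqref{eq:LLT}.

\begin{theorem}\label{thm:cf}
Suppose that $HD_1(c,f)$ is primitive. Then so is $HD_2(c,f)$, and on all of $G(M)$
$$\rho_{HD_1(c,f)}\cong\big(\epsilon_\ell\otimes\rho_{HD_2(c,f)}^{prim}\big)\oplus\rho^-,
\qquad 0\to\varphi_{1/2}\,\epsilon_\ell^2\to\rho^-\to\sigma\to0 .$$
Moreover $\xi_{HD_2(c,f)}=\varphi_{c+f}\,\epsilon_\ell$. A decomposition of the
form \eqref{eq:LLT} holds on an open subgroup of $G(M)$ if and only if that
subgroup is contained in $G(N(c,f))$. In that case $\sigma_{sym}$ is the
restriction of $\sigma$.
\end{theorem}

Thus the passage to $G(N(c,f))$ in \cite{LLT} is forced by the two
$1$-dimensional pieces, and by nothing else.

\subsection{An example}
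Let $c=f=\frac12$, so that $M=2$. As recorded in \cite[Theorems 4 and 5]{LLT},
the traces of $\rho_{HD_1}$ and $\rho_{HD_2}$ at a prime $p$ are
$$a_p(f_{8.6.a.a})+p\,a_p(f_{8.4.a.a})+\Big(\frac{-1}p\Big)p^2
\qquad\text{and}\qquad a_p(f_{8.4.a.a})+p .$$
The sums \eqref{eq:S} separate the two modular forms. Take $p=3$. In $S_{E_+}$
every $x_i$ equals $-1$, so $S_{E_+}=1$. In $S_{E_-}$ each $x_i$ is $-1$,
$\sqrt{-1}$ or $-\sqrt{-1}$. The possible multiplicities are $(6,0,0)$,
$(4,1,1)$, $(2,2,2)$, $(0,3,3)$, $(2,4,0)$, $(2,0,4)$, $(0,5,1)$, $(0,1,5)$, and
$$S_{E_-}=1-30+90-20-15-15+6+6=23 .$$
Hence $-S^+=-12=3\cdot(-4)$ and $-S^-=11=20-9$. This agrees with
$a_3(f_{8.4.a.a})=-4$ and $a_3(f_{8.6.a.a})=20$.

\subsection{Main results on character sums and modularity}\label{ss:results}
Let $q$ be odd. Fix a nontrivial additive character $\psi$ and a multiplicative
character $\Om$ of $\F_q$, and write $\eps$ for the trivial character. Let
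$\Theta_\pm$ be the set of the $q\mp1$ characters of $E_\pm^\times$ which
restrict to $\Om$ on $\F_q^\times$. For $\theta\in\Theta_\pm$ and a character $B$
of $\F_q^\times$, put
$$\gamma_\theta(B)=\pm\sum_{z\in E_\pm^\times}\theta(z)B(\Nm z)\psi(\tr z).$$
For $\theta=(\chi_1,\chi_2)\in\Theta_+$ this is $\fg(B\chi_1)\fg(B\chi_2)$. We define
\begin{equation}\label{eq:W}
W(A_1,\dots,A_n)=\frac1{2(q-1)}\sum_{\theta\in\Theta_+}\prod_{i=1}^n\gamma_\theta(A_i)
+\frac1{2(q+1)}\sum_{\theta\in\Theta_-}\prod_{i=1}^n\gamma_\theta(A_i).
\end{equation}
The first term is a multiple of the usual well-poised sum. The second term takes
over the role of the pair $1+\frac a2,\frac a2$. The next result is Whipple's
formula over $\F_q$.

\begin{theorem}\label{thm:ff}
Let $\Om,A_1,\dots,A_6$ be characters of $\F_q^\times$ with
$A_{ij}=A_iA_j\Om\ne\eps$ for $i<j$. Put
$$Q=A_4A_5A_6\Om,\quad Q'=A_1A_2A_3\Om,\quad
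D=\fg(A_{45})\fg(A_{46})\fg(A_{56}),\quad D'=\fg(A_{12})\fg(A_{13})\fg(A_{23}).$$
Then
$$W(A_1,\dots,A_6)=DD'\Big(q^2+\frac{QQ'(-1)}{q(q-1)}\sum_\mu
\fg(\ol{Q\mu})\,\fg(\ol{Q'\Om}\mu)\prod_{i\le3}\fg(A_i\Om\ol\mu)\prod_{i\ge4}\fg(A_i\mu)\Big),$$
where $\mu$ runs over all characters of $\F_q^\times$. If $QQ'\Om=\eps$, this
equals $q^{-2}\prod_{i<j}\fg(A_{ij})-\Om(-1)q^5$.
\end{theorem}

Our second aim concerns modularity. In \cite{LLT} it is established for the
seven pairs $(c,f)$ whose datum $HD_1(c,f)$ is defined over $\Q$. We consider
all pairs. Let $\Delta$ be the group of $u\in(\Z/M\Z)^\times$ which preserve the
multi-set $\{\pm c,\pm f\}$ modulo $\Z$, and let $F\subset\Q(\zeta_M)$ be its
fixed field. Since $-1\in\Delta$, this field is totally real.

\begin{theorem}\label{thm:pot}
Suppose that $HD_1(c,f)$ is primitive. Then $\rho_{HD_2(c,f)}^{prim}$ and
$\sigma$ extend to absolutely irreducible, totally odd representations of $G_F$.
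Each extension becomes, over a finite totally real Galois extension of $F$, a
twist of the representation attached to a Hilbert cusp form with weights in
$\{2,4,6\}$. Consequently $\rho_{HD_1(c,f)}^{prim}$ is semisimple, and the partial
$L$-functions of $\rho_{HD_1(c,f)}$ and $\rho_{HD_2(c,f)}$ continue
meromorphically to $\C$.
\end{theorem}

Two questions are left open. We do not prove modularity over $F$ itself. We also
do not decide when the sequences in \eqref{eq:prim} and Theorem \ref{thm:main}
split, and we never use such a splitting.

\subsection{Geometric perspective}
That well-poised data split at $\l=\pm1$ is known. For data over $\Q$ see
\cite[\S9]{RRV} by Roberts and Rodriguez Villegas. For a family of length four,
with the involution written out, see \cite{AGLT} by Allen, Grove, Long and Tu.
Our task is to identify a summand.

We divide the six variables into two triples. Each triple gives a sheaf of rank
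$3$ which descends along $x\mapsto v(x)$. This descent is the geometric form of
the quadratic transformation of a well-poised $_3F_2$. The multiplicative
convolution of the two descended sheaves contains the sheaf of $HD_2$, and its
stalk at $1$ maps onto $\rho^+$. Traces determine representations only up to
semisimplification. But the sheaf of $HD_2$ is irreducible, so we lose nothing by
comparing traces in the family first and specializing afterwards.

Section \ref{sec:prelim} collects facts on character sums, weights and potential
modularity. Theorem \ref{thm:ff} is proved in \S\ref{sec:ff}. Theorems
\ref{thm:main}, \ref{thm:cf} and \ref{thm:pot} are proved in \S\ref{sec:Galois}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Character sums over finite fields}
We write $\int_\mu$ for $\frac1{q-1}\sum_\mu$, taken over all characters of
$\F_q^\times$. Put $\delta(B)=1$ if $B=\eps$ and $\delta(B)=0$ otherwise. The
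Gauss sum $\fg(B)=\sum_xB(x)\psi(x)$ satisfies $\fg(\eps)=-1$ and
\begin{equation}\label{eq:refl}
\fg(B)\fg(\ol B)=qB(-1)-(q-1)\delta(B).
\end{equation}
For $C\ne\eps$ and every $B$, the Jacobi sum is
\begin{equation}\label{eq:J}
\sum_xB(x)C(1-x)=q^{-1}BC(-1)\,\fg(B)\fg(C)\fg(\ol{BC}).
\end{equation}
By Weil \cite{Weil52}, an expression $\prod_j(-\fg(\omega^{r_j}))^{n_j}$ with
$\sum n_jr_j\in\Z$ defines a character of $G(M)$. This applies to $\xi_{HD}$,
$\kappa$ and $\kappa_0$. By the Hasse--Davenport relation, the same expression
formed over an extension of $\F_q$ gives the value at the corresponding power of
Frobenius.

Helversen-Pasotto's analogue of Barnes' first lemma (\cite{HP}, quoted in
\cite[\S2]{McCarthy}) holds for all characters:
\begin{multline}\label{eq:HP}
\int_\nu\fg(B_1\nu)\fg(B_2\nu)\fg(C_1\ol\nu)\fg(C_2\ol\nu)\\
=\frac{\prod_{i,j}\fg(B_iC_j)}{\fg(B_1B_2C_1C_2)}+q(q-1)B_1B_2(-1)\,\delta(B_1B_2C_1C_2).
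\end{multline}
Versions for $\F_{q^2}$ are due to Helversen-Pasotto and to Li and Soto-Andrade
\cite{LS}. We include a proof of the one we need, since its degenerate term matters.

\begin{lemma}\label{lem:Barnes}
For $\theta\in\Theta_+\cup\Theta_-$ and all characters $B,C$,
$$\gamma_\theta(B)\gamma_\theta(C)=\fg(BC\Om)\int_\nu\fg(B\nu)\fg(C\nu)\gamma_\theta(\ol\nu)
+q(q-1)\Om(-1)\,\delta(BC\Om).$$
\end{lemma}

\begin{proof}
For $\theta\in\Theta_+$ this is \eqref{eq:HP}. Let $\theta\in\Theta_-$ and
$E=\F_{q^2}$. Write $\fg_E$ for Gauss sums over $E$, and put $Z=BC\Om$ and
$\eta=\theta\cdot(C\circ\Nm)$. By orthogonality the integral equals $-L$, where
$$L=\sum_{xy=\Nm z}B(x)C(y)\theta(z)\psi(x+y+\tr z)
=\sum_{w\in E^\times}\eta(w)\sum_{x\in\F_q^\times}Z(x)\psi\big(x\Nm(1+w)\big).$$
Here we substituted $z=xw$. Note that
$\ol\eta\cdot(Z\circ\Nm)=\theta^q\cdot(B\circ\Nm)$, whose Gauss sum is
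$-\gamma_\theta(B)$.

If $Z\ne\eps$, then \eqref{eq:J} over $E$ gives
$$L=\fg(Z)\sum_w\eta(w)\ol Z(\Nm(1+w))
=q^{-2}\fg(Z)\,\fg_E(\ol Z\circ\Nm)\,\gamma_\theta(B)\gamma_\theta(C).$$
Since $\fg_E(\ol Z\circ\Nm)=-\fg(\ol Z)^2=-q^2/\fg(Z)^2$, the claim follows.
If $Z=\eps$, then $L=q\Om(-1)-(q^2-1)\delta(\eta)$, while
$$\gamma_\theta(B)\gamma_\theta(C)=\fg_E(\ol\eta)\fg_E(\eta)=q^2\Om(-1)-(q^2-1)\delta(\eta).$$
The claim follows again.
\end{proof}

\begin{lemma}\label{lem:WS}
If $n$ is even and all $A_{ii}=A_i^2\Om$ are nontrivial, then
$$W(A_1,\dots,A_n)=A_1\cdots A_n(-1)\prod_i\fg(A_{ii})\cdot S^+(A_1,\dots,A_n).$$
\end{lemma}

\begin{proof}
Let $E=E_\pm$. The average of $\prod_i\gamma_\theta(A_i)$ over $\Theta_\pm$ is
$$\sum\Om(z_1\cdots z_n)\prod_iA_i(\Nm z_i)\psi(\tr z_i),$$
taken over $z_i\in E^\times$ with $z_1\cdots z_n\in\F_q^\times$. The terms with
$\tr z_i=0$ cancel when $z_i$ is scaled by $\F_q^\times$, because $A_{ii}\ne\eps$.
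Any other $z_i$ is uniquely of the form $r_i/(1-x_i)$ with
$r_i=\tr z_i\in\F_q^\times$ and $x_i\in E^1\smallsetminus\{1\}$. Then
$\Nm z_i=-r_i^2/v(x_i)$, and the condition on the product becomes
$\prod(-x_i)=1$. Summing over the $r_i$ gives $\prod_iA_i(-1)\fg(A_{ii})$ times $S_E$.
\end{proof}

\subsection{Weights at $\l=1$}
\begin{lemma}\label{lem:weights}
Let $HD$ be primitive, with $n\ge3$ and $\l=1$. If $\sum(b_i-a_i)\notin\Z$, then
$\rho_{HD}$ is pure of weight $n-1$. Otherwise \eqref{eq:prim} holds, with
quotient pure of weight $n-1$.
\end{lemma}

\begin{proof}
We apply Deligne's theorem on the weights of local monodromy
\cite[1.8.4]{WeilII} to Theorem \ref{thm:Katz}. In the first case the monodromy
is finite, so its invariants are pure. In the second case it is a transvection.
Then Frobenius has one eigenvalue of weight $n-2$ on the invariants, and the
others have weight $n-1$. It remains to embed $\xi_{HD}$ in $\rho_{HD}$.

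Put $z_i=1-x_i$ and $X=m^{-1}(1)$. Blow up the point $(1,\dots,1)$ of the torus
$\prod x_i=1$, and let $\tilde X$ be the open set on which all $z_i/z_j$ are
units. It is smooth and affine of dimension $n-1$. It is the union of $X$ and the
divisor
$$X_0=\Big\{(z_1:\dots:z_n)\ :\ \sum z_i=0,\ \prod z_i\ne0\Big\}.$$
Because $\sum(b_i-a_i)\in\Z$, we may replace each $z_i$ by $z_i/z_1$ in the
definition of $\cL$. So $\cL$ extends to a lisse sheaf on $\tilde X$. By Artin
vanishing $H_c^{n-2}(\tilde X,\cL)=0$, and hence $H_c^{n-2}(X_0,\cL)$ embeds in
$H_c^{n-1}(X,\cL)$. The former is the $1$-dimensional cohomology group of a Jacobi
sum, on which Frobenius acts by $\xi_{HD}$ \cite[Sommes trig., \S4]{SGA}.
\end{proof}

\subsection{Well-poised data}\label{ss:wp}
Let $b_i=1+a-a_i$ for $1\le i\le n$, with $a\in\Q$, and let $\l=(-1)^n$. On
$$X_n=\Big\{x\in(\Gm\smallsetminus\{1\})^n:\ \prod(-x_i)=1\Big\}$$
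the sheaf $\cL$ can be written as
\begin{equation}\label{eq:L}
\cL=\cL_a(\Pi)\otimes\bigotimes_i\cL_{-a_i}(v(x_i)),\qquad\Pi=\prod_i(1-x_i).
\end{equation}
The functions $\Pi$ and $v(x_i)$ on $X_n$ are invariant under
$\iota:(x_i)\mapsto(1/x_i)$. So $\iota$ lifts to $\cL$, and it acts on
$\rho_{HD}=H_c^{n-1}(X_n,\cL)$ commuting with $G(M)$.

\begin{prop}\label{prop:split}
If this datum is primitive, the eigenspaces $\rho^\pm$ of $\iota$ satisfy
$$\dim\rho^+-\dim\rho^-=(-1)^{n-1},\qquad
\Tr\rho^\pm(\Frob_\wp)=(-1)^{n-1}S^\pm(A_1,\dots,A_n).$$
\end{prop}

\begin{proof}
The cohomology is concentrated in degree $n-1$. The only fixed point of $\iota$
is $(-1,\dots,-1)$, and $\iota$ acts trivially on the stalk there. The Lefschetz
formula for an automorphism of finite order gives the first claim. The points
fixed by Frobenius index the sum $S_{E_+}$. Those fixed by $\iota$ composed with
Frobenius satisfy $x_i^q=1/x_i$ and index $S_{E_-}$. The Grothendieck trace
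formula gives the second claim.
\end{proof}

\subsection{Potential modularity}
We use the $2$-dimensional case of \cite[Theorem A]{BLGGT}. A \emph{weakly
compatible system} is a family of semisimple $\ell$-adic representations over a
common coefficient field with two properties. Its members are de Rham, and
outside a fixed finite set of primes they are unramified or, above $\ell$,
crystalline. Their Frobenius polynomials and Hodge--Tate numbers do not depend on
the member.

\begin{theorem}[Barnet-Lamb, Gee, Geraghty, Taylor]\label{thm:BLGGT}
Let $F$ be totally real. Consider a weakly compatible system of irreducible,
totally odd, $2$-dimensional representations of $G_F$, with distinct Hodge--Tate
numbers at each embedding of $F$. Then it becomes automorphic over a finite
totally real Galois extension of $F$, and its partial $L$-function continues
meromorphically to $\C$.
\end{theorem}

\section{Whipple's formula over finite fields}\label{sec:ff}

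The argument follows the classical derivation of Whipple's formula from Barnes'
lemmas, for which see Bailey \cite[Chapter VI]{Bailey}. McCarthy
\cite{McCarthy} iterates \eqref{eq:HP} in a similar way for $\Theta_+$ alone.
With both algebras present, the sum of length one vanishes.

\subsection{Sums of length at most four}
The average of $\gamma_\theta(B)$ over $\Theta_\pm$ is
$\pm\sum_{x\in\F_q^\times}B^2\Om(x)\psi(2x)$. The two signs cancel in
\eqref{eq:W}, and Lemma \ref{lem:Barnes} then gives the sum of length two:
\begin{equation}\label{eq:W12}
W(B)=0,\qquad W(B,C)=q(q-1)\Om(-1)\,\delta(BC\Om).
\end{equation}
With $Q$ and $D$ as in Theorem \ref{thm:ff}, put
$$h(\mu)=q^{-1}Q\mu(-1)\,\fg(\ol{Q\mu})\,\fg(A_4\mu)\fg(A_5\mu)\fg(A_6\mu).$$
Define $h'$ in the same way from $Q'$ and $A_1,A_2,A_3$. The next lemma contains
analogues of Barnes' second lemma and of the de Branges--Wilson integral
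\cite[\S\S2.4, 3.6]{AAR}.

\begin{lemma}\label{lem:three}
Suppose that $A_{45},A_{46},A_{56}\ne\eps$. For every
$\theta\in\Theta_+\cup\Theta_-$,
\begin{equation}\label{eq:Saal}
\gamma_\theta(A_4)\gamma_\theta(A_5)\gamma_\theta(A_6)
=D\Big(q\Om(-1)+\int_\mu h(\mu)\gamma_\theta(\ol\mu)\Big).
\end{equation}
Consequently, for every character $B$,
\begin{equation}\label{eq:W34}
W(A_4,A_5,A_6)=q\Om(-1)D,\qquad W(A_4,A_5,A_6,B)=q\Om(-1)D\,h(B\Om).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Barnes} to $\gamma_\theta(A_4)\gamma_\theta(A_5)$, and then
to $\gamma_\theta(\ol\nu)\gamma_\theta(A_6)$. In the second application the
degenerate term occurs at $\nu=A_6\Om$ and contributes $q\Om(-1)D$. The rest is
$$\fg(A_{45})\int_\mu\fg(A_6\mu)\gamma_\theta(\ol\mu)
\int_\nu\fg(A_4\nu)\fg(A_5\nu)\fg(A_6\Om\ol\nu)\fg(\mu\ol\nu).$$
We claim that the inner integral equals
$$q^{-1}Q\mu(-1)\,\fg(\ol{Q\mu})\cdot\fg(A_{46})\fg(A_{56})\fg(A_4\mu)\fg(A_5\mu).$$
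For $\mu\ne\ol Q$ this follows from \eqref{eq:HP} and \eqref{eq:refl}. For
$\mu=\ol Q$ the product of the last four Gauss sums is $q^2A_4A_5(-1)$, and both
sides equal $-qA_4A_5(-1)$. This proves \eqref{eq:Saal}. To get \eqref{eq:W34},
multiply \eqref{eq:Saal} by $1$ or by $\gamma_\theta(B)$, average as in
\eqref{eq:W}, and use \eqref{eq:W12}.
\end{proof}

\subsection{A proof of Theorem \ref{thm:ff}}
For $\l\in\F_q^\times$ put
\begin{equation}\label{eq:I}
I(\l)=q\Om(-1)\int_\mu\ol\mu(\l)\,h(\mu)\,h'(\Om\ol\mu).
\end{equation}
Multiply \eqref{eq:Saal} by $\gamma_\theta(A_1)\gamma_\theta(A_2)\gamma_\theta(A_3)$
and average. By \eqref{eq:W34} for the triple $A_1,A_2,A_3$,
\begin{equation}\label{eq:W6}
W(A_1,\dots,A_6)=DD'\big(q^2+I(1)\big).
\end{equation}
Writing out $h$ and $h'$ gives the first assertion.

Now let $QQ'\Om=\eps$. Then $\ol{Q'\Om}=Q$, and \eqref{eq:refl} applies to the
first two Gauss sums of each term. At $\mu=\ol Q$ the other six have product
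$q^6/DD'$. Hence
$$I(1)=Q\Om(-1)R-\frac{\Om(-1)q^5}{DD'},\qquad
R=\int_\mu\mu(-1)\prod_{i\le3}\fg(A_i\Om\ol\mu)\prod_{i\ge4}\fg(A_i\mu).$$
Apply \eqref{eq:Saal} with $A_1A_2\Om^2$ in place of $\Om$, and with the split
character $\theta=(A_1\Om,A_2\Om)$. This replaces $Q$ by $\ol{A_3\Om}$, and
$A_{45},A_{46},A_{56}$ by the nontrivial characters
$\ol A_{36},\ol A_{35},\ol A_{34}$. We obtain
$$\prod_{j\ge4}\fg(A_{1j})\fg(A_{2j})
=\prod_{j\ge4}\fg(\ol A_{3j})\cdot\big(qA_1A_2(-1)+q^{-1}A_3\Om(-1)R\big).$$
Multiplication by $\prod_{j\ge4}\fg(A_{3j})$ gives
$\prod_{i\le3<j}\fg(A_{ij})=q^4+q^2Q\Om(-1)R$. Substituting into \eqref{eq:W6}
proves the second assertion.\qed

\section{Galois representations attached to Whipple's data}\label{sec:Galois}

Throughout this section $HD_1$ is primitive. Sheaves are taken over
$\Z[\zeta_M]$, with finitely many primes inverted as needed. We write $t_{\cF}$
for the trace function of a sheaf $\cF$, and $\xi_i$ for $\xi_{HD_i}$.

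\subsection{Comparison of traces}\label{ss:traces}
Put
$$k=\frac{Q(-1)D}{\prod_{i\ge4}\fg(A_{ii})},\qquad
k'=\frac{Q'(-1)D'}{\prod_{i\le3}\fg(A_{ii})}.$$
We have $QQ'(-1)=A_1\cdots A_6(-1)$. Proposition \ref{prop:split}, Lemma
\ref{lem:WS} and \eqref{eq:W6} therefore give
\begin{equation}\label{eq:trplus}
\Tr\rho^+(\Frob_\wp)=-kk'\big(q^2+I(1)\big).
\end{equation}

Suppose that $s\notin\Z$, and let $\cH$ be the sheaf attached to the parameters
of $HD_2$. The differences between their lower and upper entries give the
characters $A_{23},A_{56},\ol A_{25},\ol A_{36}$, whose product is trivial. So
\eqref{eq:prim} applies to $HD_2$, with
$$\xi_2=q^{-1}\fg(A_{23})\fg(A_{56})\fg(\ol A_{25})\fg(\ol A_{36}).$$
By \eqref{eq:refl}, the character in Theorem \ref{thm:main} is
$\kappa=kk'q^2/\xi_2$.

The upper characters of $HD_2$ are $\ol{Q'\Om},A_4,A_5,A_6$. The lower ones are
$Q$ and $\ol{A_i\Om}$ for $i\le3$, and their product takes the value $QQ'(-1)$ at
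$-1$. The Mellin transform of the sum (2) in \S\ref{ss:data} is a product of four
Jacobi sums. By \eqref{eq:J} and Mellin inversion,
$t_{\cH}(\l)=-\xi_2q^{-2}I(\l)$, that is,
\begin{equation}\label{eq:trH}
\kappa\,t_{\cH}(\l)=-kk'I(\l).
\end{equation}
Put $\l=1$ and subtract $\kappa\xi_2=kk'q^2$. Comparison with \eqref{eq:trplus}
and the Chebotarev density theorem give the following.

\begin{prop}\label{prop:ss}
If $s\notin\Z$, then $\rho^+$ and $\kappa\otimes\rho_{HD_2}^{prim}$ have the same
semisimplification. In particular $\rho^+$ is pure of weight $5$.
\end{prop}

\subsection{A convolution}\label{ss:conv}
We keep the assumption $s\notin\Z$. Give $X_4$ the coordinates
$x_0,x_4,x_5,x_6$, and consider on it the $\iota$-equivariant sheaf
$$\cL_{456}=\cL_a(\Pi)\otimes\bigotimes_{i\ge4}\cL_{-a_i}(v(x_i)).$$
Let $\cF=R^2(x_0)_!\cL_{456}$, a sheaf on $\Gm\smallsetminus\{1\}$. It is the
sheaf of the last three columns of $HD_1$, pulled back by $x_0\mapsto1/x_0$ and
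twisted by $\cL_a(1-x_0)$. By Theorem \ref{thm:Katz} it is lisse of rank $3$,
geometrically irreducible and pure of weight $2$, and the other direct images vanish.

The map $v:\Gm\smallsetminus\{1\}\to\Gm$ is the quotient by $x_0\mapsto1/x_0$. It
is finite, and \'etale except over $-4$. Put
$$\cG=(v_*\cF)^\iota .$$
Away from $-4$ we have $v^*\cG=\cF$ equivariantly, so there $\cG$ is lisse and
geometrically irreducible of rank $3$. All stalks of $\cG$ are pure of weight $2$.
As a subsheaf of $v_*\cF$, it has no nonzero sections with finite support. Define
$\cL_{123}$ and $\cG'$ in the same way from the first three columns.

Apply the trace formula to the fibers of $v(x_0)$, as in Proposition
\ref{prop:split}. For every character $B$ we get
$\sum_yt_{\cG}(y)\ol B(y)=S^+(A_4,A_5,A_6,B)$. By Lemma \ref{lem:WS} and
\eqref{eq:W34},
\begin{equation}\label{eq:Mellin}
\sum_{y\in\F_q^\times}t_{\cG}(y)\ol B(y)=k\,\frac{B(-1)\,q\,h(B\Om)}{\fg(B^2\Om)}
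\qquad\text{if }B^2\Om\ne\eps .
\end{equation}
For the at most two remaining characters, the sum is $O(q^{3/2})$ by Deligne's
theorem \cite[3.3.1]{WeilII}, since $H^2_c$ vanishes by irreducibility. Here and
below, the implied constants do not change when $\F_q$ is replaced by a finite
extension. The same statements hold for $\cG'$, with $k'$ and $h'$.

On $\Gm\times\Gm$, with coordinates $(y,\l)$ and second projection $\pr$, put
$$\cN=\cG(y)\otimes\cL_{-a}(-y)\otimes\cG'(\l y),\qquad\cC=R^1\pr_!\,\cN .$$

\begin{prop}\label{prop:generic}
On a dense open subscheme $U$ of $\Gm\smallsetminus\{1\}$, the sheaf $\cC$ is
lisse. One of its irreducible constituents there is $\kappa\otimes\cH$. All the
others are pure of weight at most $4$.
\end{prop}

\begin{proof}
Let $T(\l)=\sum_yt_{\cN}(y,\l)$. By Mellin inversion for $t_{\cG'}$,
$$T(\l)=\Om(-1)\int_\mu\ol\mu(\l)\,S^+(A_4,A_5,A_6,\mu\ol\Om)\,S^+(A_1,A_2,A_3,\ol\mu).$$
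Suppose that $\mu^2\ne\Om$. The two denominators coming from \eqref{eq:Mellin}
have product $\fg(\mu^2\ol\Om)\fg(\ol\mu^2\Om)=\Om(-1)q$. So the product of the
two sums $S^+$ is $kk'q\,h(\mu)h'(\Om\ol\mu)$. For $\mu^2=\Om$, both the product
and this expression are $O(q^3)$, because $|k|=|k'|=1$ and $|h|,|h'|\le q$.
Hence, by \eqref{eq:I} and \eqref{eq:trH},
\begin{equation}\label{eq:approx}
-T(\l)=\kappa\,t_{\cH}(\l)+O(q^2).
\end{equation}

The sheaf $\cN$ is pointwise pure of weight $4$. On each fiber of $\pr$, the
group $H^0_c$ vanishes, $H^1_c$ has integer weights at most $5$, and $H^2_c$ is
pure of weight $6$. Fix a closed point $\l\ne1$ and apply \eqref{eq:approx} over
all finite extensions of its residue field. It follows that the Frobenius
eigenvalues of weight $5$ on $\cC_\l$ are exactly those on
$(\kappa\otimes\cH)_\l$, with multiplicities.

By \cite[3.3.1]{WeilII} the sheaf $\cC$ is mixed. So on a suitable $U$ it is
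lisse, with pure irreducible constituents. The sum of those of weight $5$ has the
same traces as $\kappa\otimes\cH$. This last sheaf is irreducible, and the
Chebotarev density theorem for $U$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:quotient}
The representation $\rho^+$ is a quotient of the stalk $\cC_1$.
\end{prop}

\begin{proof}
On $X_6$ put $x_0=x_1x_2x_3$, and let $X^\circ$ be the open set $x_0\ne\pm1$.
Each fiber of $x_0$ is a product of two fibers of the kind in Theorem
\ref{thm:Katz} i), with $n=3$. So it has cohomology only in degree $4$. Hence
$H_c^5(X^\circ,\cL)\to H^5_c(X_6,\cL)$ is surjective. This map commutes with $\iota$.

On $X^\circ$, both $(x_0,x_4,x_5,x_6)$ and $(1/x_0,x_1,x_2,x_3)$ are points of
$X_4$. Since $(1-x_0)(1-1/x_0)=-v(x_0)$, formula \eqref{eq:L} becomes
$$\cL=\cL_{456}\otimes\cL_{123}\otimes\cL_{-a}(-v(x_0)).$$
This comes from an identity among $\iota$-invariant functions, so it respects
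$\iota$. Write $\cN_1$ for the restriction of $\cN$ to $\l=1$. The K\"unneth
formula gives an equivariant isomorphism
$H_c^5(X^\circ,\cL)\cong H^1_c(\Gm\smallsetminus\{\pm1\},v^*\cN_1)$. Taking
invariants, we find that $\rho^+$ is a quotient of the middle term of the exact
sequence
$$(\cN_1)_{-4}\to H^1_c(\Gm\smallsetminus\{-4\},\cN_1)\to\cC_1\to0 .$$
The first term is pure of weight $4$. By Proposition \ref{prop:ss} it maps to
zero in $\rho^+$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}
The decomposition, the dimensions and the traces are given by Proposition
\ref{prop:split}.

i) We work on the generic fiber, and let $j:U\to\Gm$ be the inclusion. We first
show that $\cC_1$ embeds in $(j_*j^*\cC)_1$. The sheaves $\cG$ and $\cG'$ have no
sections with finite support, so $\cG[1]$ and $\cG'[1]$ are perverse. In the
coordinates $(y,\l y)$ the sheaf $\cN$ is an external tensor product, so
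$\cN[2]$ is perverse. As $\pr$ is affine, $R\pr_!\cN[2]$ lies in perverse degrees
$\ge0$ \cite[4.1.2]{BBD}. Its cohomology sheaf in degree $-1$ is $\cC$, which
therefore has no sections with finite support. This gives the embedding.

The functor $j_*$ is left exact. So a composition series of $j^*\cC$ induces a
$G(M)$-stable filtration of $\cC_1$ whose graded pieces embed in the stalks
$(j_*\mathcal S)_1$, where $\mathcal S$ runs over the constituents in Proposition
\ref{prop:generic}. If $\mathcal S$ has weight at most $4$, then so do the
Frobenius eigenvalues on $(j_*\mathcal S)_1$. This follows from
\cite[1.8.1]{WeilII} and generic base change \cite[Th.\ finitude]{SGA}. For the
remaining constituent, Theorem \ref{thm:Katz} iii) shows that the stalk is
$\kappa\otimes\rho_{HD_2}$. It is an extension of
$\kappa\otimes\rho_{HD_2}^{prim}$ by $\kappa\xi_2$, which has weight $4$.

Thus $\cC_1$ has a stable filtration in which one graded piece embeds in
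$\kappa\otimes\rho_{HD_2}^{prim}$ and all the others have weights at most $4$. By
Proposition \ref{prop:quotient} it induces a filtration of $\rho^+$. Since
$\rho^+$ is pure of weight $5$, only that one graded piece survives. Hence
$\rho^+$ is a subquotient of $\kappa\otimes\rho_{HD_2}^{prim}$. Both have
dimension $2$, so they are isomorphic.

ii) For $HD_1$ we have $\sum(b_i-a_i)\equiv2s \bmod \Z$. So when $2s\in\Z$, Lemma
\ref{lem:weights} gives a line $\xi_1$ in $\rho_{HD_1}$, with
$$\xi_1=q^{-1}\prod_i\fg(\ol A_{ii})=q^5\Big/\prod_i\fg(A_{ii}).$$
It is the only subrepresentation of weight $4$, so it lies in $\rho^+$ or in
$\rho^-$. Let $s\in\Z$. Then $QQ'\Om=\eps$. By Lemma \ref{lem:WS} and the second
assertion of Theorem \ref{thm:ff}, the trace of $\rho^+$ is $\kappa_0+\xi_1$.
Hence the line lies in $\rho^+$, and the quotient is $\kappa_0$.

iii) If $s\in\frac12+\Z$, then $\rho^+$ is pure by i), so the line lies in
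$\rho^-$. If $s\in\Z$, it lies in $\rho^+$ by ii). If $2s\notin\Z$, the whole of
$\rho_{HD_1}$ is pure. In each case the claim follows from Lemma
\ref{lem:weights}.\qed

\begin{remark}
Permutations of $x_2,\dots,x_6$ commute with $\iota$. So the isomorphism class of
$\kappa\otimes\rho_{HD_2}^{prim}$ is symmetric in $c,d,e,f,g$. This is the Galois
form of the two-term transformations of a balanced $_4F_3(1)$.
\end{remark}

\subsection{A proof of Theorem \ref{thm:pot}}\label{ss:pot}
Let $HD_1=HD_1(c,f)$. Then $s=-\frac12$, so $HD_2$ is primitive and parts i) and
iii) of Theorem \ref{thm:main} apply. Let $\phi$ be the quadratic character. We have
\begin{gather*}
A_{11}=A_{44}=A_{23}=A_{56}=\phi,\qquad
A_{22}=\ol A_{33}=\phi\,\omega^{2c},\qquad A_{55}=\ol A_{66}=\phi\,\omega^{2f},\\
A_{12}=\ol A_{13}=\omega^c,\qquad A_{45}=\ol A_{46}=\omega^f,\qquad
A_{25}=\ol A_{36}=\phi\,\omega^{c+f}.
\end{gather*}
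Pairing the Gauss sums by \eqref{eq:refl} gives
\begin{equation}\label{eq:chars}
\kappa=\epsilon_\ell,\qquad\xi_1=\varphi_{1/2}\,\epsilon_\ell^2,\qquad
\xi_2=\varphi_{c+f}\,\epsilon_\ell .
\end{equation}
So it suffices to treat $\rho^+$ and $\sigma$.

\emph{Descent to $F$.} Let $Y$ be the smooth affine variety over $\Q$ obtained
from $X_6$ by adjoining $M$th roots $y_0$ of $\Pi$ and $y_i$ of $v(x_i)$. The
group $\boldsymbol\mu_M^7$ acts on the roots, the symmetric group $\mathfrak S_6$
permutes the pairs $(x_i,y_i)$, and $\iota$ acts on the $x_i$ alone. By
\eqref{eq:L}, $H^*_c(X_6,\cL)$ is the $\chi$-isotypic part of
$H_c^*(Y_{\ol\Q},\ol\Q_\ell)$ for a character $\chi$ of $\boldsymbol\mu_M^7$. Up
to a common sign, its exponents are $M(a,-a_1,\dots,-a_6)$.

Let $\tau\in G_F$ act on $\zeta_M$ through $u\in\Delta$. It carries the
$\chi$-part to the $\chi^{1/u}$-part. Since $ua\equiv a\bmod\Z$, the character
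$\chi^{1/u}$ is a permutation of $\chi$. There is a unique
$\pi_u\in\mathfrak S_6$ which carries it back to $\chi$ and is increasing on each
set of indices with equal $a_i\bmod\Z$. By uniqueness, $u\mapsto\pi_u$ is a
homomorphism. Thus $\tau\mapsto\pi_u\tau$ extends $\rho_{HD_1}$ to $G_F$. This is
the Galois action on the cohomology of a twisted form $Y'$ of $Y$ over $F$. It
commutes with $\iota$ and preserves the line of weight $4$. So $\rho^+$ and
$\sigma$ extend to $G_F$. Let $r$ be either extension.

\emph{Compatibility.} Choose an equivariant smooth compactification $\ol{Y'}$.
The image of $H^5_c(Y')$ in $H^5(\ol{Y'})$ is the quotient of weight $5$. The
representation $r$ is cut out of it by a Galois-invariant projector, which is a
$\Q(\zeta_M)$-linear combination of automorphisms. By the $p$-adic comparison
theorems, $r$ is de Rham, and crystalline outside a fixed finite set of primes.
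Its Hodge--Tate numbers are read off from de Rham cohomology. So they lie between
$0$ and $5$, with the sign convention in which $\epsilon_\ell$ has number $1$,
and they do not depend on $\ell$.

The $\chi$-part of $H^*_c(Y')$ is concentrated in degree $5$. By the trace
formula, the Frobenius polynomials of its two $\iota$-eigenspaces have
coefficients in $\Q(\zeta_M)$ and do not depend on $\ell$. The same is true after
the root of weight $4$ is removed.

\emph{Irreducibility, regularity and oddness.} A de Rham character of $G_F$,
with $F$ totally real, is a power of $\epsilon_\ell$ times a character of finite
order. It therefore has even weight. Since $r$ is pure of weight $5$, it is
absolutely irreducible. (Over $\Q$ this argument appears in \cite{LLT}.)
Likewise $\det r$ is $\epsilon_\ell^5$ up to finite order. So at each embedding
the two Hodge--Tate numbers add up to $5$, and they differ by $1$, $3$ or $5$. At
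a real place, complex conjugation acts on the Betti realization by exchanging
the Hodge types $(i,5-i)$ and $(5-i,i)$. Its trace is therefore $0$, and $r$ is
totally odd.

Theorem \ref{thm:BLGGT} now applies, and the three possible differences
correspond to the weights $2,4,6$. By Clifford's theorem, the restriction of $r$
to $G(M)$ is semisimple. Hence so is $\rho_{HD_1}^{prim}=\rho^+\oplus\sigma$. The
$L$-function of this restriction is the product of the $L$-functions of the
twists of $r$ by the characters of $\Delta$. Theorem \ref{thm:BLGGT} applies to
each twist. Finally, $\xi_1$ and $\xi_2$ contribute Hecke $L$-functions.\qed

\subsection{A proof of Theorem \ref{thm:cf}}
The first assertions follow from Theorem \ref{thm:main} and \eqref{eq:chars}. By
Theorem \ref{thm:pot}, the representations $\rho_{HD_2}^{prim}$ and $\sigma$ are
semisimple. So on $G(M)$ we have
$$\rho_{HD_1}^{ss}\cong(\epsilon_\ell\otimes\rho_{HD_2}^{prim})\oplus\sigma\oplus\varphi_{1/2}\,\epsilon_\ell^2,
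\qquad
\epsilon_\ell\otimes\rho_{HD_2}^{ss}\cong(\epsilon_\ell\otimes\rho_{HD_2}^{prim})\oplus\varphi_{c+f}\,\epsilon_\ell^2 .$$
In each sum the last term is the only one of weight $4$. Hence, on an open
subgroup, the second representation is a summand of the first exactly when
$\varphi_{1/2+c+f}$ is trivial on that subgroup. The complement is then $\sigma$.

It remains to find the kernel of this character. Put $w=\frac{1+2c+2f}4$. Then
$\varphi_{1/2+c+f}(\Frob_\wp)=1$ if and only if $(q-1)w\in\Z$. The two numbers
defining $N(c,f)$ are $w-c$ and $1-w$, and $(q-1)c\in\Z$. So the condition says
that $N(c,f)$ divides $q-1$. The field $\Q(\zeta_{N(c,f)})$ contains
$\Q(\zeta_M)$, because $c$ and $f+\frac12$ lie in $\frac1{N(c,f)}\Z$. Therefore
the kernel is $G(N(c,f))$.\qed

\end{document}
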